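# Spatial correlations of singularity strengths on cuts through isotropic branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-point generating function of a homogeneous, isotropic binary cascade in three dimensions is derived for every $n$ and then inverted. Inertial-range statistics on a line, on a plane and in space determine the joint law of four, seven and eight of the eight multipliers respectively, and nothing more. The same numbers of points are necessary and sufficient, even in the limit of infinite integral scale. Energy conservation can thus be decided from a line. An energy-conserving splitting function is fixed completely by a plane, but not by a line.

## I. Introduction

Intermittent fields such as the energy dissipation of turbulence are commonly modelled by multiplicative branching processes [1,2]. These fields fill three-dimensional space, whereas a hot wire samples a line and a light sheet samples a plane. How much of the branching rule survives in such a record?

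For a cascade on a fixed grid the answer is known. Greiner, Schmiegel, Eickemeyer, Lipa and Eggers [3,4] wrote the cumulant generating function of the logarithmic field as a sum of branching generating functions, from which the splitting function can be recovered. They left open whether this inference survives the restoration of homogeneity. They also pointed out that a one-dimensional cut need not conserve energy even if the full process does.

Some progress has been made since. Using the homogenisation scheme of Ref. [5], Eggers, Dziekan and Greiner [6] obtained the one- and two-point cumulants of a one-dimensional cascade. Cleve *et al.* [7] obtained its two-point correlators for factorised splitting functions. Cuts through higher-dimensional cascades have been studied for their one-point exponents [1,2] and as a motivation for effective one-dimensional splitting functions [8]. To our knowledge, the inverse problem for the three-dimensional splitting function has not been solved.

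In this paper we solve it, with the position and orientation of the grid both random and unobserved. Section II defines the process, and Sec. III derives its generating function for any number of points. Section IV determines exactly what a cut reveals and reduces the reconstruction to finite linear systems. The examples of Sec. V show that the result is sharp. Section VI discusses its limitations.

## II. Multiplicative branching processes in three dimensions

Tile space with dyadic cubes of side $L=2^N$, each of energy density 1. Each cube is divided into eight octants, labelled by $v\in O=\{0,1\}^3$, and the density in octant $v$ is multiplied by $q_v>0$. The vector $(q_v)$ is drawn from the splitting function $p$, independently for every cube. Repeating this down to cubes of side $\eta$ gives a field $\epsilon_0$.

The branching generating function and its one-point restriction are

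$$
Q[\mu]=\ln\Big\langle\prod_{v\in O}q_v^{\mu_v}\Big\rangle ,\qquad \psi(s)=\ln\langle q_v^s\rangle . \tag{1}
$$

The function $\psi$ carries the multifractal exponents. Throughout, we assume that $\langle q_v\rangle=1$, that $Q$ is finite near $\mu=0$, and that $p$ is invariant under the 48 symmetries of the cube. The last condition corresponds to the left–right symmetry used in Ref. [3]. No density is required. The process *conserves energy* if $\sum_v q_v=8$ almost surely.

The observed field is

$$
\epsilon(x)=\epsilon_0(Ux+y), \tag{2}
$$

where $U$ is a uniformly distributed orthogonal matrix, $y$ is uniform in $[0,L)^3$, and $U,y,\epsilon_0$ are independent. This field is homogeneous and isotropic. A *cut* is a fixed affine subspace of dimension $k=1,2$ or $3$.

## III. Spatial correlations

### A. Correlations and generating functions

Singularity strengths are affine functions of $\ln\epsilon$. Their statistics at distinct points $x=(x_1,\dots,x_n)$ are therefore described by $\psi$ together with

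$$
Z_n^N(x;\lambda)=\rho^{-N}\,\frac{\big\langle\prod_i\epsilon(x_i)^{\lambda_i}\big\rangle}{\prod_i\big\langle\epsilon(x_i)^{\lambda_i}\big\rangle},
\qquad
\rho=e^{\psi(\sum_i\lambda_i)-\sum_i\psi(\lambda_i)} . \tag{3}
$$

The $\lambda_i$ are real and close to zero.

For a dyadic cube $C$ with octants $C_v$, write $i\in C$ if $Ux_i+y\in C$, and let $\lambda(C)=\sum_{i\in C}\lambda_i$. At fixed $(U,y)$ the average factorises over branchings, as in Ref. [3]. Hence

$$
Z_n^N=\rho^{-N}\Big\langle\exp\sum_C R_C\Big\rangle_{U,y},
\qquad
R_C=Q\big[(\lambda(C_v))_v\big]-\sum_{i\in C}\psi(\lambda_i). \tag{4}
$$

A cube with at most one point has $R_C=0$. Consequently $Z_n^N$ does not depend on $\eta$ once all distances exceed $\sqrt3\,\eta$. We always mean this value, so that $C$ runs over all dyadic cubes of side at most $L$. Rescaling gives

$$
Z_n^{N}(x;\lambda)=\rho\,Z_n^{N+1}(2x;\lambda). \tag{5}
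$$

### B. Construction of the homogeneous generating function

Let $N\ge0$ and $\operatorname{diam}x<1$. By (5), this covers every configuration of diameter less than $L$.

Write $y=y_0+m$, with $y_0\in[0,1)^3$ and $m$ integer. The cubes of side at most 1 contribute to (4) the factor
$$W=\exp\sum_{{\rm side}(C)\le1}R_C,$$
which does not depend on $m$.

Along each axis, at most one integer plane separates the points $Ux_i+y_0$. Let $A$ be the set of axes that have such a plane. For $B\subset A$, the planes of $B$ divide the points into a partition $\pi_B$. Let $s_i(B)\in O$ have $a$-th digit 1 if $a\in B$ and point $i$ lies above that plane, and 0 otherwise.

After the shift by $m$, the positions of these planes are independent and uniform modulo $2^N$. Let $A_j$ contain those axes whose plane has a position divisible by $2^j$. Then $A_0=A$, and given $A_0,\dots,A_{j-1}$ the set $A_j$ is a uniformly chosen subset of $A_{j-1}$.

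Suppose that $A_{j-1}=B$ and $A_j=B'$. The occupied cubes of side $2^j$ hold the blocks of $\pi_{B'}$, and the planes of $B\setminus B'$ are mid-planes of these cubes. Along any other axis a block stays within one half of its cube, and by symmetry it does not matter which. The probability of this step, multiplied by its contribution to (4) and by $\rho^{-1}$, is

$$
M_{BB'}=2^{-|B|}\,e^{-\psi(\sum_i\lambda_i)}\prod_{I\in\pi_{B'}}\Big\langle\prod_{i\in I}q_{s_i(B\setminus B')}^{\lambda_i}\Big\rangle ,\qquad B'\subset B. \tag{6}
$$

Put $M_{BB'}=0$ otherwise. Summing over the sequence $(A_j)$ yields

$$
Z_n^N(x;\lambda)=\big\langle W\,(M^N\mathbf 1)_A\big\rangle_{U,y_0}, \tag{7}
$$

where $\mathbf 1$ is the vector of ones. For any number of points, all the large scales are thus summed by one triangular matrix of size at most $8\times8$.

### C. The fully developed limit

We have $M_{\emptyset\emptyset}=1$, while $M_{BB}<1$ for $B\ne\emptyset$ and small $\lambda$. Induction on $|B|$ shows that $M^N\mathbf 1$ converges to a vector $\theta$. For fixed $x$ the triple $(W,A,M)$ takes finitely many values, so

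$$
Z_n^\infty=\langle W\theta_A\rangle_{U,y_0},\qquad
\theta_\emptyset=1,\qquad
\theta_B=\frac{\sum_{B'\subsetneq B}M_{BB'}\theta_{B'}}{1-M_{BB}} . \tag{8}
$$

By (5), the limit exists for all configurations of distinct points and obeys $Z_n^\infty(x)=\rho Z_n^\infty(2x)$.

As a check, take a single axis, independent multipliers and two points at distance $d\in(\frac12,1)$. Then (8) gives $1-d+d/(2\rho-1)$, the leading term of Eq. (10) of Ref. [7]. Its pole at $\rho=\frac12$ is the known two-point scaling transition [7,9].

## IV. Cuts vs. splitting functions

### A. What a cut can see

Consider the sets of octants

$$
O_1=\{000,100,110,111\},\qquad O_2=O\setminus\{000\},\qquad O_3=O, \tag{9}
$$

of sizes $n_1=4$, $n_2=7$ and $n_3=8$. We will demonstrate the following.

**Theorem.** *There is an absolute constant $\Lambda$ such that, for $k=1,2,3$ and any two splitting functions, the following are equivalent.*

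1. *The laws of $(q_v)_{v\in O_k}$ agree.*
2. *For all $L$ and $\eta$, the two fields have the same joint distributions at any number of points of a $k$-dimensional cut.*
3. *The functions $\psi$ agree near zero. In addition, for one $N\le\infty$ and one finite $r_0\in(0,2^N]$, the functions $Z_2^N,\dots,Z_{n_k}^N$ agree for small $\lambda$ on all configurations in the cut whose mutual distances lie in $[r_0/\Lambda,r_0]$.*

To see that 1 implies 2, fix $(U,y)$. Along a line, each digit of the octant label in a given cube changes at most once. The octants met therefore lie in a symmetric image of $O_1$. A plane almost surely avoids the centre of the cube, and then misses an octant pointing away from it. The octants met therefore lie in a symmetric image of $O_2$. Since different cubes are independent, 2 follows.

Clearly 2 implies 3. The work lies in showing that 3 implies 1, because each measured value mixes all generations, positions and orientations.

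### B. Reduction to linear equations

Fix $2\le n\le n_k$. A *split* is an unordered division of $\{1,\dots,n\}$ into two non-empty parts. A *pattern* is a multiset $\mathbf S=\{S_1,\dots,S_\ell\}$ of $\ell\le3$ splits that together separate every pair of indices.

Patterns are exactly the placements $\sigma$ of the $n$ points in distinct octants, taken up to symmetries of the cube: each non-constant digit of $\sigma$ gives one split. Put

$$
f_{\mathbf S}(\lambda)=e^{-\sum_i\psi(\lambda_i)}\Big\langle\prod_iq_{\sigma(i)}^{\lambda_i}\Big\rangle . \tag{10}
$$

For $k=1$, call a pattern *visible* if there is one ordering of the indices that each of its splits divides into an initial and a final segment. For $k=2,3$, call every pattern visible. Points of the cut can only form visible patterns. For $n=n_k$, the visible $f_{\mathbf S}$ give $Q$ on $O_k$. We will recover them by induction on $n$.

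At most one cube holds all $n$ points in distinct octants. If there is none, the integrand of (4) involves only $\psi$ and visible patterns of fewer points. Call the total contribution of this event $Y_n^N$.

If there is such a cube, let its side be $2^{1-j}$. Its $N-1+j$ ancestors each have $R_C=\ln\rho$, and all remaining cubes have $R_C=0$. The integrand, including $\rho^{-N}$, is then $\rho^{j-1}f_{\mathbf S}$.

To express the probability of this event, let $t\in\mathbb R^n$ have range $|t|_{\rm r}=\max t_i-\min t_i$. Let $v_S(t)$ be the measure of the shifts $y\in\mathbb R$ for which $\lfloor t_i+y\rfloor$ is 0 on one part of $S$ and 1 on the other. Similarly, $v_0(t)=2(1-|t|_{\rm r})_+$ is the measure of the shifts for which these integers are all 0 or all 1. Write $(Ux)^a\in\mathbb R^n$ for the $a$-th coordinates of the rotated points. The three shifts are independent, so

$$
Z_n^N=Y_n^N+\frac1{8\rho}\sum_{j\ge1-N}\rho^jP(2^jx),
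\qquad
P(x)=\sum f_{\mathbf S}\Big\langle\prod_{a=1}^3v_{S_a}\big((Ux)^a\big)\Big\rangle_U . \tag{11}
$$

The last sum runs over all assignments of a split or the symbol 0 to each axis such that the splits form a pattern $\mathbf S$.

We now change basis. Put $v_*=\frac12v_0+\sum_Sv_S$ and

$$
V_{\mathbf S}(x)=\Big\langle\prod_{a\le\ell}v_{S_a}\big((Ux)^a\big)\prod_{a>\ell}v_*\big((Ux)^a\big)\Big\rangle_U . \tag{12}
$$

For invisible patterns, $V_{\mathbf S}$ vanishes on the cut. Eliminating $v_0$ therefore gives $P=\sum c_{\mathbf S}V_{\mathbf S}$, summed over visible patterns. Each $c_{\mathbf S}$ is a positive multiple of $f_{\mathbf S}$ plus a fixed combination of the $f_{\mathbf S'}$ with $\mathbf S'\subsetneq\mathbf S$. This system is triangular, so it suffices to find the $c_{\mathbf S}$.

Let $g_S(t)$ be the length of the interval of thresholds that have one part of $S$ below them and the other above. The functions $v_S$ and $v_*$ are Lipschitz and vanish for $|t|_{\rm r}\ge2$, and $0\le v_S\le g_S$. For $|t|_{\rm r}\le1$ we have $v_S=g_S$, and also $v_*=1$ because $\sum_Sg_S=|t|_{\rm r}$.

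It follows that $V_{\mathbf S}(x)=0$ for $\operatorname{diam}x\ge2\sqrt3$, while for $\operatorname{diam}x\le1$ it equals

$$
T_{\mathbf S}(x)=\Big\langle\prod_{a\le\ell}g_{S_a}\big((Ux)^a\big)\Big\rangle_U . \tag{13}
$$

This function is homogeneous of degree $\ell$.

### C. Independence of the weights in one generation

We claim that *the $T_{\mathbf S}$ of the visible patterns are linearly independent on configurations in the cut.*

Suppose that $\sum b_{\mathbf S}T_{\mathbf S}=0$ there. By continuity and invariance under rigid motions, this holds for all configurations in all $k$-dimensional cuts. In particular it holds at $Gx$, where $x\in(\mathbb R^k)^n$ and $G$ is a $3\times k$ matrix of independent standard Gaussians.

The matrix $UG$ has the law of $G$, whose rows are independent. Averaging over $G$ therefore factorises (13):

$$
\sum_{\mathbf S}b_{\mathbf S}\prod_{a\le\ell}w_{S_a}(x)=0,
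\qquad
w_S(x)=\big\langle g_S(\gamma\cdot x_1,\dots,\gamma\cdot x_n)\big\rangle_\gamma , \tag{14}
$$

with $\gamma$ a standard Gaussian vector in $\mathbb R^k$. Up to a constant, $w_S$ is the invariant measure of the hyperplanes that induce $S$, the quantity studied in the Buffon–Sylvester problem [10].

*Lines.* Fix an ordering of the points. The non-zero $w_S$ are the $n-1$ consecutive gaps times $\sqrt{2/\pi}$. These are independent variables, so all coefficients belonging to this ordering vanish. Every visible pattern belongs to some ordering.

*Planes.* Fix a pattern. Since $n\le7$, we may choose its placement $\sigma$ to avoid $000$. The three barycentric coordinates of a triangle take every combination of signs, except all negative, on an open set. Place $x_i$ where the $a$-th coordinate is positive exactly when the $a$-th digit of $\sigma(i)$ is 1, with no three points collinear. All splits of the pattern are then induced by lines.

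Lines induce exactly $\binom n2$ splits of $n$ points with no three collinear [11]. Such splits persist under small displacements, so their set $\mathcal S$ is constant on a small ball $\Omega$ of configurations. On $\Omega$ the other $w_S$ vanish. Summing the gaps between two projected points gives Crofton's relation

$$
\sqrt{2/\pi}\;|x_i-x_j|=\sum_{S\in\mathcal S\text{ separating }i,j}w_S(x). \tag{15}
$$

The squared distances $D_{ij}$ are pairwise non-proportional irreducible real polynomials. Hence no non-empty product of distinct $D_{ij}$ is the square of a rational function. By Kummer theory [12], this implies that the products of distinct $\sqrt{D_{ij}}$ are linearly independent over the rational functions.

A monomial of degree at most 3 in the distances is such a product times either 1 or a single $D_{ij}$. The functions $1$ and $D_{ij}$ are linearly independent, since $x_i\cdot x_j$ occurs only in $D_{ij}$. These monomials are therefore linearly independent on $\Omega$.

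By (15), they lie in the span of the monomials of degree at most 3 in $(w_S)_{S\in\mathcal S}$. There are equally many of the latter, so those too are independent. The coefficient of the chosen pattern in (14) thus vanishes.

*Space.* For $n\le7$, restrict to planar configurations. For $n=8$, fix a pattern $\{S_1,S_2,S_3\}$ and put $x_i$ at the corner $\sigma(i)$ of a box with sides $1,1,\delta$. Up to a common shift, the projected points are $\frac12(\pm\alpha_1\pm\alpha_2\pm\alpha_3)$, where $\alpha=(|\gamma_1|,|\gamma_2|,\delta|\gamma_3|)$.

Only splits into four and four occur in patterns. If some $\alpha_a$ exceeds the sum of the other two, the induced split of this type is $S_a$, and its gap is the excess. As $\delta\to0$, it follows that $w_{S_1}w_{S_2}w_{S_3}$ is of exact order $\delta^3$.

Otherwise the split is a *corner split*, which separates a vertex and its three neighbours from the rest. This requires $|\alpha_1-\alpha_2|\le\alpha_3$, and the gap is at most $\alpha_3$. Hence $w_S=O(\delta^2)$ for corner splits.

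Any two splits of a pattern divide the eight points into four pairs, which a corner split and an $S_a$ do not. Every other non-zero monomial in (14) thus consists of three corner splits and is $O(\delta^6)$. The chosen coefficient vanishes, and the claim is proved.

### D. Independence after summing over all generations

For $N=\infty$, Eq. (11) contains the functions

$$
\Phi_{\mathbf S}(x;\rho)=\sum_{j\in\mathbb Z}\rho^jV_{\mathbf S}(2^jx),\qquad\rho>\tfrac12 . \tag{16}
$$

We claim that *on a suitable finite set of configurations in the cut, the visible $\Phi_{\mathbf S}$ are linearly independent for all but finitely many $\rho$.*

The terms with large $j$ vanish. If $2^{j_0}\operatorname{diam}x\le1$, the terms with $j\le j_0$ add up to

$$
\frac{(2^\ell\rho)^{j_0+1}}{2^\ell\rho-1}\,T_{\mathbf S}(x). \tag{17}
$$

For fixed $x$, the function $\Phi_{\mathbf S}$ is therefore rational in $\rho$, and we may continue it to $\rho=\frac18$. For $\ell=3$ we first multiply by $8\rho-1$, which gives the value $T_{\mathbf S}$. For $\ell\le2$ there is no pole at $\frac18$.

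It is enough to show that the resulting functions are independent. Their values on suitable configurations then form a non-zero determinant, and this determinant is rational in $\rho$.

Suppose that a combination with coefficients $b_{\mathbf S}$ vanishes at $\rho=\frac18$. By Sec. IV C, we need only show that $b_{\mathbf S}=0$ for $\ell\le2$. Such patterns exist only for $n\le4$. Put $K=\sum_{\ell\le2}b_{\mathbf S}V_{\mathbf S}$.

For diameters between 2 and 4, the terms $j\ge1$ of (16) vanish and the terms $j\le-2$ are given by (17). If $1\le\operatorname{diam}x\le\frac87$, we conclude that

$$
K(rx)+8K(rx/2)\ \text{ is a polynomial in } r \text{ of degree}\le3\text{ for }2<r<\tfrac72 . \tag{18}
$$

This property passes to pointwise limits. We will show that any non-zero coefficient produces a singularity that contradicts it.

Let $e$ be uniform on the unit sphere of $\mathbb R^m$. Substituting $s_a=t_a^2$ in $\int\prod_ah_a(|t_a|)\,\delta(r^2-|t|^2)\,dt$ gives

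$$
\Big\langle\prod_{a=1}^mh_a(r|e_a|)\Big\rangle\propto r^{2-m}(H_1*\dots*H_m)(r^2),\qquad H_a(s)=\frac{h_a(\sqrt s)}{\sqrt s}, \tag{19}
$$

with convolution on $s>0$. For two points at distance $t$, the functions $v_S$ and $v_*$ are $h_\wedge(t)=\min(t,2-t)_+$ and $h_*(t)=\min(1,2-t)_+$. With $E_\kappa(s)=(1-\sqrt{\kappa/s})_+$, they correspond to

$$
H_\wedge=1-2E_1+E_4,\qquad H_*=s^{-1/2}-E_1+E_4 . \tag{20}
$$

Say that a function has *threshold* $\kappa$ if it vanishes for $s<\kappa$ and equals $(s-\kappa)^\nu u(s)$ for $s>\kappa$, where $\nu>-1$ and $u$ is positive and analytic on $[\kappa,\infty)$. Such a function is analytic except at $\kappa$, where it is not.

Thresholds add under convolution. This is seen by writing $s_a-\kappa_a=(s-\sum_b\kappa_b)z_a$, with $z$ in the unit simplex. The functions $1$ and $s^{-1/2}$ have threshold 0, the indicator $\mathbf 1_{s>1}$ has threshold 1, and $E_\kappa$ has threshold $\kappa$.

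All thresholds below are thus integers. In each case the second term of (18) is therefore analytic at $r^2=5,6,9$, and the first term must be analytic there as well.

*Two points.* Take unit distance, and let $b_1,b_2$ be the coefficients for $\ell=1,2$. Then
$$rK(rx)\propto(b_1H_\wedge*H_**H_*+b_2H_\wedge*H_\wedge*H_*)(r^2).$$
By (20), the terms with thresholds 9 and 6 are

$$
-(4b_1+5b_2)\,E_1*E_4*E_4\qquad\text{and}\qquad(5b_1+8b_2)\,E_1*E_1*E_4 .
$$

Both must vanish, so $b_1=b_2=0$.

*Three points.* A pattern with $\ell=2$ consists of two splits, each isolating a different point. Put these two points at 0 and 1 on a line, and the third at $\delta$. The middle point cannot be split off, so only this pattern contributes to $K$. Let its coefficient be $b$.

As $\delta\to0$, the split isolating the point at 0 satisfies
$$\delta^{-1}v_S(0,\delta t,t)\to t\,\mathbf 1_{t<1}\qquad(t>0,\ t\ne1),$$
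and the left side is bounded by $t$. The other two factors in (12) tend to $h_\wedge$ and $h_*$. By dominated convergence,

$$
\lim_{\delta\to0}\delta^{-1}rK(rx)\propto b\,\big[(1-\mathbf 1_{s>1})*H_\wedge*H_*\big](r^2).
$$

The only term with threshold 9 is $-b\,\mathbf 1_{s>1}*E_4*E_4$. Hence $b=0$.

*Four points.* Here visible patterns with $\ell=2$ occur only for $k\ge2$. Each consists of two of the three splits into pairs. Put the points at the corners of a $1\times\delta$ rectangle, so that $S_1$ cuts the short sides and $S_2$ the long sides. The third split pairs opposite corners and has no gap. Again only one coefficient $b$ contributes.

Let $e$ and $e'$ be the rotated unit vectors along the long and short sides. For small $\delta$, the first factor in (12) is $r(\delta|e_1'|-|e_1|)_+$. The other two are $h_\wedge(r|e_2|)+O(\delta)$ and $h_*(r|e_3|)+O(\delta)$.

Now $e_1$ is uniform on $[-1,1]$, and $e_1'=\sqrt{1-e_1^2}\cos\vartheta$. The angle $\vartheta$ and the direction of $(e_2,e_3)$ are uniform, and independent of each other and of $e_1$. Integrating over $e_1$ and $\vartheta$ gives, to leading order, $r\delta^2/4$ times an average over the circle. By (19) with $m=2$,

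$$
\lim_{\delta\to0}\delta^{-2}K(rx)\propto b\,r\,(H_\wedge*H_*)(r^2).
$$

The term of the convolution with threshold 5 is $-3E_1*E_4$. Hence $b=0$, which proves the claim.

### E. Inversion

We can now show that 3 implies 1. If $\psi''(0)=0$, all multipliers equal 1 and there is nothing to prove. Otherwise, suppose that the visible $f_{\mathbf S}$ are known for fewer than $n$ points. For $n=2$ this requires only $\psi$.

Then $Y_n^N$ is known, and so is its limit as $N\to\infty$. By (11), the data determine
$$F(x)=\sum_{j\ge1-N}\rho^jP(2^jx).$$

For finite $N$ we subtract a rescaled copy, a device also used in Ref. [7]. If $\operatorname{diam}x\le L/2$, then

$$
F(x)-\rho F(2x)=\rho^{1-N}\sum_{\mathbf S}2^{(1-N)\ell}c_{\mathbf S}T_{\mathbf S}(x). \tag{21}
$$

By Sec. IV C, a fixed finite set of configurations turns (21) into an invertible linear system for the $c_{\mathbf S}$. By homogeneity, any common dilation of this set serves equally well.

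For $N=\infty$ we have $F=\sum c_{\mathbf S}\Phi_{\mathbf S}$. By Sec. IV D, a fixed finite set of configurations gives an invertible system except at finitely many values of $\rho$. This set may be dilated by any power of 2, since $\Phi_{\mathbf S}(2x)=\rho^{-1}\Phi_{\mathbf S}(x)$.

The function $\rho(\lambda)$ is analytic. It is not constant, because $\partial_1\partial_2\ln\rho=\psi''(0)>0$ at $\lambda=0$. The $c_{\mathbf S}$ are thus determined on a dense set of small $\lambda$, and by continuity for all small $\lambda$.

The finitely many test configurations, for all $n$ and $k$, do not depend on $p$, $N$ or $\lambda$. Let $\Lambda$ be twice the ratio of the largest to the smallest distance occurring in them. All the configurations needed can then be dilated into the window $[r_0/\Lambda,r_0]$.

At $n=n_k$ the induction delivers $Q$ on $O_k$ near the origin. A moment generating function that is finite near the origin determines its law. This completes the proof of the theorem.

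### F. Energy conservation

Since $\langle\sum_vq_v\rangle=8$, energy is conserved exactly when $\langle(\sum_vq_v)^2\rangle=64$, that is, when

$$
\langle q_{000}^2\rangle+3\langle q_{000}q_{100}\rangle+3\langle q_{000}q_{110}\rangle+\langle q_{000}q_{111}\rangle=8 . \tag{22}
$$

The step $n=2$ of the inversion gives the laws of all these pairs. Thus *one- and two-point statistics on a line decide whether energy is conserved in three dimensions.*

If it is conserved, seven multipliers fix the eighth. Thus *the statistics of at most seven points on a plane determine an energy-conserving splitting function completely.*

Among conserving cascades, the second conclusion also survives an unknown large-scale flux of the kind used in Ref. [7]. Multiply each cube of side $L$ by an independent copy of $\Pi>0$. Assume that $\langle\Pi\rangle=1$ and that $\varphi(s)=\ln\langle\Pi^s\rangle$ is finite on a neighbourhood of $[0,\infty)$. Then (4) holds with $Q$ replaced by

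$$
\tilde Q[\mu]=Q[\mu]+\varphi\Big(\sum_v\mu_v\Big)-\sum_v\varphi(\mu_v),
$$

because the added terms telescope over the generations. The function $\tilde Q$ is symmetric and continuous and has the same $\psi$. This is all that was needed to recover it on $O_k$.

Now let two conserving cascades, with possibly different fluxes, satisfy condition 3. With $h=\varphi-\varphi'$, we obtain on $O_k$
$$Q'-Q=h\Big(\sum_v\mu_v\Big)-\sum_v h(\mu_v).$$
The multipliers are bounded, so this extends analytically to all $\mu\ge0$. For both cascades, conservation gives

$$
\sum_{v\ne000}\langle q_{000}^s\,q_v\rangle=8e^{\psi(s)}-e^{\psi(s+1)} .
$$

The two left sides differ by the factor $e^{h(s+1)-h(s)-h(1)}$, which must therefore be 1. Since $h(0)=h(1)=0$, the function $h$ vanishes at all non-negative integers. All integer moments on $O_k$ then agree, and for bounded variables this means that the laws agree.

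## V. Examples

### A. Three-dimensional $p$-models

In analogy with the $p$-model [13], let four octants receive $1+\beta$ and the other four $1-\beta$, where $0<\beta<1$. Consider three rules for the favoured octants, each with a uniformly random orientation:

- a *sheet*, consisting of one face of the cube;
- a *checkerboard*, in which no two favoured octants share a face;
- a *corner*, consisting of one octant and its three neighbours.

Each rule conserves energy and is invariant under $\beta\to-\beta$. Its law on $O_1$ is therefore fixed by the set of steps of the path $000\to100\to110\to111$ at which the multiplier changes. Enumerating the orientations gives the following probabilities.

| Rule | $\{1\}$ | $\{2\}$ | $\{3\}$ | $\{1,2,3\}$ |
|---|---|---|---|---|
| sheet | 1/3 | 1/3 | 1/3 | 0 |
| checkerboard | 0 | 0 | 0 | 1 |
| corner | 1/4 | 1/4 | 1/4 | 1/4 |

Compare the corner cascade with one that picks, at each branching, a sheet with probability $3/4$ and a checkerboard with probability $1/4$. The two have no arrangement of multipliers in common. Yet by the theorem, *their statistics on a line are identical for every number of points.*

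Four points on a plane distinguish them. A face always contains an odd number of favoured octants in the first cascade and an even number in the second.

### B. Smooth splitting functions

The numbers $n_k$ cannot be lowered. Let $p_0$ be a permutation-invariant density with mean $(1,\dots,1)$ and compact support in $q>0$, either on $\mathbb R^8$ or on the hyperplane $\sum_v q_v=8$. Let it be bounded below on a ball around its mean, and let $\chi\ge0$ be a smooth radial bump in that ball.

Take a symmetric polynomial $D$ that vanishes on the coordinate axes. In the hyperplane case, let $D$ depend only on differences of its arguments. For small $\delta$,

$$
p=p_0+\delta\,D(\partial)\chi \tag{23}
$$

is again an admissible splitting function. Its Fourier transform differs from that of $p_0$ by $\delta D(-i\xi)\hat\chi(\xi)$, with $\hat\chi(0)\neq0$. The marginal on a set of octants is therefore unchanged exactly when $D$ vanishes for all $\xi$ supported on that set. Consider

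$$
D_1=\sum_{\mathcal M}\prod_{\{v,w\}\in\mathcal M}(\xi_v-\xi_w)^2,\qquad
D_2=\prod_{v<w}(\xi_v-\xi_w)^2,\qquad
D_3=\prod_v\xi_v , \tag{24}
$$

where $\mathcal M$ runs over the divisions of $O$ into four pairs.

The polynomial $D_k$ vanishes whenever fewer than $n_k$ of its arguments are non-zero, but it does not vanish identically on $O_k$. The two cascades therefore have the same distributions at any $n_k-1$ points of space. By the theorem, they nevertheless differ on a $k$-dimensional cut.

For $k=1,2$, both cascades can be taken to conserve energy. For $k=3$, they agree at all orders on every plane. Energy conservation thus cannot be dropped from the planar reconstruction of Sec. IV F.

## VI. Conclusions

Equations (7) and (8) extend the fixed-grid generating function of Ref. [3] to a homogeneous, isotropic field in three dimensions, for any number of points. Averaging over the position and orientation of the grid destroys no information about the splitting function. The only loss is caused by the cut itself, which meets at most four octants of a cube if it is a line and at most seven if it is a plane.

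The scope of the result should be kept in mind. It concerns cubically symmetric binary cascades with a given sequence of length scales, and ensemble statistics of point values of the field. Other branching numbers and averaging by a finite probe are not treated.

The inversion is exact, but we have not estimated $\Lambda$ or the conditioning of the linear systems. At infinite integral scale its first steps rely on log-periodic structure, which may be weak in practice. The amount of data needed to apply it remains to be determined.
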